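\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Y}{\mathcal{Y}}

\title{The Maximal Classical Cut-Off of\\ Effective Non-Minimal Quadratic Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When Quadratic gravity is used as an effective field theory, its cut-off must lie below the mass of the spin-2 ghost. It has been proposed that higher order operators can lift this bound without limit. We determine exactly how far they can lift it. For every order of the expansion, and every value of the sum of squares $\kappa^2$ of the higher spin-2 couplings relative to the four-derivative one, we find the largest possible cut-off and an action which attains it. The result allows arbitrary parity-even non-minimal couplings to a scalar field, with or without symmetry breaking, in flat, de Sitter and Anti-de Sitter space. It follows from a new sharp inequality for polynomials with no zeros in the unit disc. Even with infinitely many operators, the squared cut-off can grow only by a factor of about $2\ln\kappa$ at large $\kappa$. In the symmetric flat vacuum, no fixed sequence of couplings sends the cut-off to infinity as the order increases.
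\end{abstract}

\section{Introduction}\label{sec:intro}

General relativity becomes renormalizable once terms quadratic in the curvature are included \cite{Stelle1}, but the resulting Quadratic gravity propagates a massive spin-2 ghost \cite{Stelle2}. Finitely many further derivatives do not remove the problem. They produce either real modes of alternating sign \cite{ALS} or complex pairs \cite{MS}. A conservative response is to regard the action as an effective field theory (EFT) whose cut-off $\Lambda$ lies below the ghost. One then wants to know how large $\Lambda$ can be.

Hunter \cite{Hunter} studied this question for Quadratic gravity with a non-minimally coupled scalar field. The terms $M_P^2R+\alpha_2R_{\mu\nu}R^{\mu\nu}$ require $\Lambda^2<M_P^2/|\alpha_2|$. After adding $\alpha_4R_{\mu\nu}\Box R^{\mu\nu}/\Lambda^2$ and solving for the ghost mass by iteration, he obtained
\begin{equation}\label{hunter}
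\Lambda^2<\frac{M_P^2}{2\alpha_2}\bigg(1+\sqrt{1+4\frac{\alpha_4}{\alpha_2}}\bigg).
\end{equation}
He also found corrections from symmetry breaking at dimension six, and from background curvature at dimension four. He assumed that further orders would keep raising the cut-off, so that it diverges in the infinite sum.

Several other works bear on this proposal. Accioly, Giacchini and Shapiro \cite{AGS} used the exact six-derivative masses and argued that higher terms of natural size cannot make the ghost much \emph{lighter}. Platania and Wetterich \cite{PW} showed in examples that ghosts can be artefacts of a truncation, and a related point is made in \cite{dRHT}. Actions with entire form factors have no additional poles at all \cite{Tomboulis,BGKM}. Dispersion relations constrain the cut-off from assumptions about the quantum theory \cite{CLPS,CL}, and geometric function theory has been applied to the Wilson coefficients of amplitudes \cite{HSZ,RS}. We know of no work that finds the largest classical cut-off compatible with couplings of a given size.

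\paragraph{Assumption} As in \cite{Hunter}, $\Lambda$ is the scale which suppresses the higher operators, and no spin-2 ghost may lie below it. We call a theory \emph{admissible} if the graviton is its only spin-2 mode whose squared mass has modulus less than $\Lambda^2$. We use the exact roots of the dispersion relation rather than iterated ones. When the bound is saturated the ghost mass equals $\Lambda$, so the iteration is controlled only if the higher couplings are small.

\medskip

\noindent Under this assumption we prove that an action with operators up to dimension $2n+2$ obeys
\begin{equation}\label{main}
\Lambda^2\le A_n(\kappa)\,\frac{M_*^2}{|\alpha_*|}.
\end{equation}
Here $M_*$ and $\alpha_*$ are the Planck mass and four-derivative coupling seen by spin-2 modes in the chosen vacuum, and $\kappa$ measures the higher couplings. The number $A_n(\kappa)$ is the root of an explicit quadratic equation, given in \eqref{An}, and equality is attained for every $n$ and $\kappa$.

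The mathematical problem is to minimise the sum of the squared coefficients of a polynomial with no zeros in the unit disc, given its first two coefficients. With no restriction on the degree, this is essentially the first-coefficient case of a problem of Hummel, Scheinberg and Zalcman \cite{HSZ}, solved by Brown \cite{Brown}. See \cite{BK} for a survey, and \cite{Zhang} for recent work on the related Krzy\.z problem. At fixed degree, extremal problems with a \emph{prescribed} zero on the circle are classical \cite{LSV}, and the search for a nearest stable polynomial has been treated algorithmically \cite{ML}. Our problem is not convex, and the positions of the zeros have to be derived. To our knowledge its solution \eqref{ineq} is new.

Section \ref{S2} sets out the action. Section \ref{S3} derives \eqref{main} in flat space and examines the infinite sum. Section \ref{S4} extends the result to (Anti-)de Sitter space, and Section \ref{S5} discusses its scope. Two calculations are placed in the appendices.

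\paragraph{NB:} The signature is $(-,+,+,+)$ and de Sitter space has $R>0$. We write $S_{\mu\nu}$ for the traceless Ricci tensor and $C_{\mu\nu\rho\sigma}$ for the Weyl tensor. For a function of $w=e^{i\theta}$ we set $\av{y}=\frac1{2\pi}\int_0^{2\pi}y\,d\theta$ and $\|y\|^2=\av{|y|^2}$. For a polynomial, $\|y\|^2$ is the sum of the squared moduli of the coefficients.

\section{The Action and Its Vacua}\label{S2}

We consider
\begin{equation}\label{action}
\begin{aligned}
S=\int d^4x\sqrt{-g}\bigg[&(M_P^2+\xi_1\phi^2)R-\frac12(\partial\phi)^2-U(\phi)\\
&+\alpha_1R^2+\alpha_2R_{\mu\nu}R^{\mu\nu}+\sum_{j=2}^n\frac{\mathcal L_{2j+2}}{\Lambda^{2j-2}}\bigg].
\end{aligned}
\end{equation}
The even potential $U$ includes the cosmological constant and all pure powers of $\phi$. Each $\mathcal L_{2j+2}$ is an arbitrary parity-even, $\mathbb Z_2$-symmetric covariant operator of dimension $2j+2$. Thus $n=1$ is non-minimal Quadratic gravity. Keeping the coupling names of \cite{Hunter}, the first correction is, up to total derivatives,
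\begin{equation}\label{L6}
\begin{aligned}
\mathcal L_6={}&\alpha_3R\Box R+\alpha_4R_{\mu\nu}\Box R^{\mu\nu}+\xi_6\phi^4R\\
&+\phi^2\big(\xi_4R^2+\xi_5R_{\mu\nu}R^{\mu\nu}+\xi_7R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\big)\\
&+\gamma_1R^3+\gamma_2RS_{\mu\nu}S^{\mu\nu}+\gamma_3RC_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\dots
\end{aligned}
\end{equation}
The omitted terms either contain derivatives of $\phi$ or are cubic in $S_{\mu\nu}$ and $C_{\mu\nu\rho\sigma}$. Neither kind affects the spin-2 spectrum.

By a vacuum we mean any solution with constant $\phi=v$ and
\begin{equation}\label{bg}
\bar R_{\mu\nu\rho\sigma}=R_0(\bar g_{\mu\rho}\bar g_{\nu\sigma}-\bar g_{\mu\sigma}\bar g_{\nu\rho}).
\end{equation}
A flat vacuum requires $U(v)=U'(v)=0$, and the $\mathbb Z_2$ symmetry is broken when $v\neq0$. We shall not need the explicit values of $v$ and $R_0$.

\section{The Weak Field Limit and the Maximal Cut-Off}\label{S3}

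About a flat vacuum, a transverse and traceless perturbation $h_{\mu\nu}$ decouples from the spin-0 fields and obeys $\Box F(\Box)h_{\mu\nu}=0$, where
\begin{equation}\label{F}
F(x)=M_*^2+\alpha_*x+\sum_{j=2}^n\frac{\rho_j}{\Lambda^{2j-2}}\,x^j .
\end{equation}
We derive this form for all vacua in Section \ref{S4}. For $v=0$ one has $M_*=M_P$, $\alpha_*=\alpha_2$ and $\rho_2=\alpha_4$. We assume $M_*^2>0$ and $\alpha_*\ne0$.

The zeros of $F$ are the squared masses of the additional spin-2 modes. If the zero nearest the origin is real and simple, the residue of $1/(xF)$ there is opposite in sign to that of the graviton. If it is complex or multiple, the energy is again indefinite \cite{PU}. A theory is therefore free of spin-2 ghosts below the cut-off exactly when $F$ has no zero in $|x|<\Lambda^2$.

We now set $w=\sgn(\alpha_*)\,x/\Lambda^2$ and $f=F/M_*^2$, so that
\begin{equation}\label{f}
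f(w)=1+a\Big(w+\sum_{j=2}^nr_jw^j\Big),\qquad a=\frac{|\alpha_*|\Lambda^2}{M_*^2},\qquad r_j=(\sgn\alpha_*)^j\frac{\rho_j}{|\alpha_*|}.
\end{equation}
The number $a$ is the squared cut-off in units of the four-derivative bound. We measure the higher couplings by
\begin{equation}\label{kappa}
\kappa^2=\sum_{j=2}^n\frac{\rho_j^2}{\alpha_*^2},\qquad\text{so that}\qquad\|f\|^2=1+(1+\kappa^2)a^2 .
\end{equation}
Admissibility says that $f$ belongs to the compact set
\begin{equation}
\Z_n=\Big\{\prod_{j=1}^n(1-z_jw)\ :\ |z_j|\le1\Big\}.
\end{equation}
Since $a=-\sum z_j$, we have $a\le n$. Equality needs $f=(1+w)^n$, whose coefficients are exponentially large in $n$. Our task is to find the largest $a$ at given $\kappa$.

\subsection{The Case of $n=2$}

A real polynomial $1+bw+cw^2$ has no zero in the open disc if and only if $|c|\le1$ and $|b|\le1+c$. With $b=a$ and $c=ar_2$ this gives
\begin{equation}\label{six}
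\Lambda^2\le\frac{M_*^2}{|\alpha_*|}\,\frac1{\max(r_2,\,1-r_2)} ,
\end{equation}
which can also be read off from the masses in \cite{AGS}. It agrees with \eqref{hunter} to first order in $r_2$, and for $0<r_2\le\frac12$ it allows a higher cut-off. Its maximum is a factor of two, at $r_2=\frac12$. Beyond that point the cut-off is set by a complex pair of modes which the iteration misses. It then falls as $1/r_2$, whereas \eqref{hunter} continues to grow.

\subsection{The Case of General $n$}\label{S32}

Let $n\geq2$. We allow complex coefficients in this subsection; the optimal polynomials will turn out to be real. Fix a multiplier $\lambda>1$ and let $f$ be a global minimiser over $\Z_n$ of
\begin{equation}
J(f)=\|f\|^2-2\lambda\re f'(0).
\end{equation}
Write $f=PQ$, where $P$ contains the $k$ factors with $|z_j|=1$ and $Q$ contains the other $m=n-k$ factors. Some $z_j$ may vanish, so $\deg Q\le m$. We have $k\ge1$, since otherwise $f$ would be the unconstrained critical point $1+\lambda w$, which is not in $\Z_n$. The main work is to show that all the zeros of $P$ coincide.

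\paragraph{First variations} Put $N=\|f\|^2$ and $W(w)=N+2\lambda\re w$. For a rational function $y$ which is regular at the origin, with $y|f|^2$ bounded on the circle, define
\begin{equation}
L(y)=\av{y|f|^2}-Ny(0)-\lambda y'(0).
\end{equation}
Then $L(1)=0$. A variation $\delta f=yf$ with $y(0)=0$ changes $J$ by $2\re L(y)$ to first order.

We may add to $Q$ any small polynomial of degree at most $m$ with no constant term, without leaving $\Z_n$. Together with $L(1)=0$, this gives
\begin{equation}\label{var1}
L(y)=0\quad\text{for all }y\in\Y=\{q/Q:\deg q\le m\}.
\end{equation}
The functions in $\Y$ are analytic on the closed disc, so for them $L(y)=\av{y(|f|^2-W)}$. The real weight $|f|^2-W$ therefore annihilates both $\Y$ and its complex conjugate $\overline\Y$. These two spaces share only the constants, so their sum has dimension $2m+1$. It must then consist of all functions $T/|Q|^2$ with $T$ a trigonometric polynomial of degree at most $m$. In particular it contains $|y|^2$ for $y\in\Y$, and hence
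\begin{equation}\label{var2}
\|yf\|^2=\av{W|y|^2}\quad\text{for all }y\in\Y .
\end{equation}

Next let $\zeta=e^{i\vartheta}$ be a zero of $P$, and define
\begin{equation}
c_\zeta(w)=\frac{\zeta+w}{\zeta-w}=1+2\bar\zeta w+\dots,\qquad c_\zeta(e^{i\theta})=i\cot\frac{\theta-\vartheta}2 .
\end{equation}
We may replace one factor $1-\bar\zeta w$ by $1-e^{-\epsilon}\bar\zeta w$ whenever $\re\epsilon\ge0$. To first order $\delta f=\frac\epsilon2(c_\zeta-1)f$, so $\delta J=\re[\epsilon L(c_\zeta)]$. Minimality makes $L(c_\zeta)$ real and non-negative. Its real part is $-W(\zeta)$, because $c_\zeta$ is imaginary on the circle. Thus
\begin{equation}\label{var3}
L(c_\zeta)=-W(\zeta)\ge0 .
\end{equation}

\paragraph{Two distinct zeros} For each zero of $P$ set $D(\zeta)=\re L(c_\zeta^2)$. Suppose that $\eta\ne\zeta$ is another zero of $P$. The function $c_\zeta c_\eta-c_\eta(\zeta)c_\zeta-c_\zeta(\eta)c_\eta$ has no poles on the Riemann sphere, so it is constant. The numbers $c_\eta(\zeta)$ and $c_\zeta(\eta)$ are imaginary, and \eqref{var3} then gives
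\begin{equation}\label{cross}
\re L(c_\zeta c_\eta)=0 .
\end{equation}
Now $(c_\zeta-c_\eta)^2$ vanishes to second order at the origin and equals $-|c_\zeta-c_\eta|^2$ on the circle. Applying $\re L$ to it, we find
\begin{equation}\label{two}
D(\zeta)+D(\eta)=-\|(c_\zeta-c_\eta)f\|^2<0 .
\end{equation}
We shall exclude this by proving that $D(\zeta)\ge0$ at every zero of $P$.

\paragraph{An identity for $D$} Let $d_\eta$ denote the multiplicity of the zero $\eta$ of $P$. The logarithmic derivative of $f$ is
\begin{equation}
u=\frac{wf'}f=u_0-\sum_\eta\frac{d_\eta}2c_\eta,\qquad u_0=\frac k2+\frac{wQ'}Q\in\Y .
\end{equation}
We evaluate $\re L(c_\zeta u)$ in two ways. The function $c_\zeta\,(u_0-u_0(\zeta))$ lies in $\Y$, so \eqref{var1}, \eqref{var3} and \eqref{cross} give
\begin{equation}\label{way1}
\re L(c_\zeta u)=-W(\zeta)\re u_0(\zeta)-\frac{d_\zeta}2D(\zeta).
\end{equation}
On the other hand $\partial_\theta|f|^2=-2|f|^2\im u$. Since $|f|^2$ has at least a double zero at $\vartheta$, we may integrate by parts:
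\begin{equation}
\re\av{c_\zeta u|f|^2}=\frac12\av{\cot\frac{\theta-\vartheta}2\,\partial_\theta|f|^2}=\frac14\av{(1-c_\zeta^2)|f|^2}=-\frac14D(\zeta)-\lambda\re\zeta .
\end{equation}
As $c_\zeta u=f'(0)w+\dots$, it follows that
\begin{equation}\label{way2}
\re L(c_\zeta u)=-\frac14D(\zeta)-\lambda\re\zeta-\lambda\re f'(0).
\end{equation}
We equate \eqref{way1} and \eqref{way2} and use $2\lambda\re[\zeta+f'(0)]=W(\zeta)-J(f)$. The result is
\begin{equation}\label{identity}
\Big(d_\zeta-\frac12\Big)D(\zeta)=(p-n)W(\zeta)-J(f),\qquad p=n+1-2\re u_0(\zeta).
\end{equation}

\paragraph{The sign of $D$} Let $Q^*(w)=w^m\overline{Q(1/\bar w)}$, which is monic of degree $m$, and put $\psi=wQ^*/Q$. On the circle $\psi=w^{m+1}\bar Q/Q$. Hence $|\psi|=1$ there, and differentiating its phase gives $\zeta\psi'(\zeta)/\psi(\zeta)=p$. For $|z|\le1$ consider the standard reproducing kernels
\begin{equation}
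y_z(w)=\frac{1-\overline{\psi(z)}\psi(w)}{1-\bar zw}.
\end{equation}
The apparent pole at $w=1/\bar z$ cancels, so $y_z$ lies in $\Y$ and depends continuously on $z$. For $|z|<1$ the Poisson formula gives
\[
\|y_z\|^2=\frac{1-|\psi(z)|^2}{1-|z|^2}=y_z(z).
\]
Letting $z\to\zeta$ and writing $y=y_\zeta$, we obtain $\|y\|^2=y(\zeta)=p$.

We also have $\bar\zeta wy=y-1+\overline{\psi(\zeta)}\psi$, which we multiply by $\bar y$ and average. Here $\av{\bar y}=1$. Moreover $\av{\psi\bar y}=0$, because for $y=q/Q$ the product $\psi\bar y=w^{m+1}\bar q/Q$ extends analytically to the disc and vanishes at the origin. Therefore $\av{w|y|^2}=\zeta(p-1)$, and \eqref{var2} becomes
\begin{equation}
\|yf\|^2=pW(\zeta)-2\lambda\re\zeta .
\end{equation}
The polynomial $yf=P\,(Q-\overline{\psi(\zeta)}wQ^*)/(1-\bar\zeta w)$ has degree $n$. Its first and last coefficients both have modulus one, so $\|yf\|^2\ge2$. Comparing $f$ with the competitor $1+w\in\Z_n$ now gives
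\begin{equation}
pW(\zeta)\ge2+2\lambda\re\zeta\ge2-2\lambda=J(1+w)\ge J(f).
\end{equation}
Inserted in \eqref{identity}, this shows that $(d_\zeta-\frac12)D(\zeta)\ge-nW(\zeta)\ge0$. So \eqref{two} cannot hold, and $P=(1-\bar\zeta w)^k$ for a single point $\zeta$.

\paragraph{The minimiser} For $1\le k\le n$ define, with $(b)_j$ the rising factorial,
\begin{equation}\label{Phi}
\Phi_{n,k}(w)=(1+w)^k\sum_{j=0}^{n-k}\frac{(k-n)_j(k)_j}{(-n)_j\,j!}(-w)^j,\qquad H_{n,k}=\frac{(n+k)!\,(n-k)!}{(n!)^2}.
\end{equation}
Then $\Phi_{n,k}=1+(k^2/n)w+\dots$. We verify in Appendix \ref{AppA} that
\begin{equation}\label{repro}
\av{q\,\overline{\Phi_{n,k}}}=H_{n,k}\,q(0)
\end{equation}
for every polynomial $q$ of degree at most $n$ which is divisible by $(1+w)^k$. We also need the increasing sequences
\begin{equation}\label{knots}
a_k=1+\frac{k(k-1)}n,\qquad\lambda_k=\prod_{j=1}^{k-1}\frac{n+j}{n-j},\qquad k=1,\dots,n .
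\end{equation}
They run from $a_1=\lambda_1=1$ to $a_n=n$ and $\lambda_n=\frac12\binom{2n}n$.

Take $1<\lambda<\lambda_n$. If $k=n$, then $N=\binom{2n}n>2\lambda$, which contradicts \eqref{var3}. Hence $k\le n-1$. By \eqref{var1}, $f$ is a critical point of the strictly convex function $J$ on the affine space of polynomials of degree at most $n$ which are divisible by $P$ and equal to one at the origin. Equation \eqref{repro} identifies this unique point as
\begin{equation}
f(w)=\Phi_{n,k}(-\bar\zeta w)+\sigma w\,\Phi_{n-1,k}(-\bar\zeta w),\qquad\sigma=\frac\lambda{H_{n-1,k}} .
\end{equation}
Rotations of $w$ preserve $\Z_n$ and the norm, so at a minimiser $f'(0)=\sigma-\bar\zeta k^2/n$ must be real. Thus $\zeta=\pm1$, and $W(\zeta)\le0$ selects $\zeta=-1$.

The two terms in $f$ are orthogonal by \eqref{repro}, and $H_{n,k}=(1-k^2/n^2)H_{n-1,k}$. Therefore
\begin{equation}\label{NW}
N=H_{n,k}+\sigma^2H_{n-1,k},\qquad W(-1)=H_{n-1,k}\Big[(\sigma-1)^2-\frac{k^2}{n^2}\Big].
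\end{equation}
The condition $W(-1)\le0$ reads $|\sigma-1|\le k/n$, which is the same as $\lambda_k\le\lambda\le\lambda_{k+1}$. These intervals meet only at their ends. For $\lambda$ in the interior of the $k$th one, the multiplicity is therefore $k$ and the minimiser is
\begin{equation}\label{extremal}
f_{n,a}=\Phi_{n,k}+\Big(a-\frac{k^2}n\Big)w\,\Phi_{n-1,k},\qquad a=\frac{k^2}n+\frac{\lambda}{H_{n-1,k}} .
\end{equation}
In particular this polynomial belongs to $\Z_n$. As $\lambda$ crosses the interval, $a$ runs over $(a_k,a_{k+1})$.

Any member of $\Z_n$ with the same first derivative $a$ has a value of $J$ at least as large as that of $f_{n,a}$, and hence a norm at least as large. The end points follow by taking limits in $\lambda$, since $\Z_n$ is closed and $J$ is continuous. Reading off the norm from \eqref{NW}, we have proved the following.

\paragraph{Theorem} \emph{Let $f$ be a polynomial of degree at most $n$, with $n\geq2$, which has $f(0)=1$ and no zeros in $|w|<1$. Suppose that $a=|f'(0)|$ lies in $[a_k,a_{k+1}]$, where $1\le k\le n-1$. Then}
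\begin{equation}\label{ineq}
\|f\|^2\ge V_n(a)=\frac{(n+k)!\,(n-k)!}{(n!)^2}\bigg[1+\frac{(na-k^2)^2}{n^2-k^2}\bigg].
\end{equation}
\emph{For every $a\in[1,n]$ the real polynomial $f_{n,a}$ satisfies the hypotheses and gives equality.}

\paragraph{The cut-off} By \eqref{kappa}, the least value of $\kappa^2$ with which a given $a\in[1,n]$ can be reached is
\begin{equation}
K_n(a)=\frac{V_n(a)-1}{a^2}-1 .
\end{equation}
This function is continuous and vanishes at $a=1$. It is positive for $a>1$, because $1+aw$ is then inadmissible. Replacing $f(w)$ by $f(tw)$, with $1/a\leq t<1$, preserves admissibility and sends $a\to ta$ and $r_j\to t^{j-1}r_j$. Hence $K_n(ta)\le t^2K_n(a)$, and $K_n$ is strictly increasing. We arrive at \eqref{main}, where $A_n(\kappa)$ is the unique solution in $[1,n]$ of
\begin{equation}\label{An}
V_n(A_n)=1+(1+\kappa^2)A_n^2
\end{equation}
when $\kappa^2\le K_n(n)$, and $A_n(\kappa)=n$ otherwise. For $n=1$ we simply have $A_1=1$.

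The bound is attained among theories whose higher couplings have size at most $\kappa$. Indeed, the operator $S_{\mu\nu}\Box^{j-1}S^{\mu\nu}$ adds exactly $x^j$ to $F$ and does not move the vacuum, as shown in Appendix \ref{AppB}. Every $f_{n,a}$ therefore comes from an action of the form \eqref{action}. The optimal theory has $k$ coincident massive modes exactly at the cut-off, and all its other massive spin-2 modes lie above it.

As an example, at dimension eight
\begin{equation}
K_3(a)=\frac{(a-1)^2}{2a^2}\quad\big(1\le a\le\tfrac53\big),\qquad K_3(a)=\frac{5a^2-16a+13}{a^2}\quad\big(\tfrac53\le a\le3\big).
\end{equation}
On the second branch the optimal polynomial is $(1+w)^2(1+(a-2)w)$. For $\kappa=1$ the largest gains at dimensions six, eight and ten are
\begin{equation}
A_2(1)=2,\qquad A_3(1)=2+\frac{\sqrt3}2\approx2.87,\qquad A_4(1)=\frac52+\frac{\sqrt7}6\approx2.94 .
\end{equation}

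\subsection{The Case of Infinitely Many Operators}

If $n=\infty$ and $\kappa$ is finite, the series \eqref{f} converges in the open disc. The counterpart of \eqref{ineq} is then
\begin{equation}\label{brown}
\|f\|^2\ge2e^{a-1}.
\end{equation}
This is the inequality behind Brown's first-coefficient bound \cite{Brown,BK}, and we include a proof for completeness. If $f$ is analytic and free of zeros on the closed disc, then $\log f=aw+\dots$ is analytic there, so $\av{(1+\cos\theta)\ln|f|^2}=a$. Jensen's inequality for the probability density $1+\cos\theta$ gives
\begin{equation}
\ln\|f\|^2\ge\av{(1+\cos\theta)\ln\frac{|f|^2}{1+\cos\theta}}=a-1+\ln2 .
\end{equation}
The general case follows by applying this to $f(tw)$ and letting $t\to1$. For $a\ge1$ equality holds for the bounded function $(1+w)\exp[(a-1)w/(1+w)]$.

The largest gain at all orders is therefore the solution $A_\infty\ge1$ of
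\begin{equation}\label{Ainf}
2e^{A_\infty-1}=1+(1+\kappa^2)A_\infty^2,
\end{equation}
which is unique by the same rescaling argument as before. For large $\kappa$,
\begin{equation}\label{log}
A_\infty(\kappa)=2\ln\kappa+2\ln\ln\kappa+O(1).
\end{equation}
One finds $A_\infty(1)\approx3.6$. Raising $\Lambda$ tenfold, so that $a=100$, would need $\kappa>10^{19}$.

The finite order bounds increase to \eqref{Ainf}. To see this, note from \eqref{NW} that $V_n(a_k)=2\lambda_k$, and from \eqref{knots} that $\ln\lambda_k=a_k-1+O(1/n)$ when $a_k$ is bounded. In that range the spacing of the $a_k$ tends to zero. Since $V_n$ is increasing, $V_n(a)\to2e^{a-1}$.

Ghost-free nonlocal theories \cite{Tomboulis,BGKM} are consistent with this result. The form factor $f=e^{aw}$ is admissible for every $a$, but its couplings are $r_j=a^{j-1}/j!$. They become exponentially large if $\Lambda$ is placed far above the scale of nonlocality.

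\subsection{EFTs with a Fixed Sequence of Couplings}

We can now test the assumption that successive orders drive the cut-off to infinity. Take the flat vacuum with $v=0$, where the $r_j$ are independent of $\Lambda$. Fix any infinite sequence $r_2,r_3,\dots$, with no restriction on its growth. Let $b_n$ be the largest admissible $a$ when the action is truncated at order $n$.

The coefficient of $w^n$ in a member of $\Z_n$ has modulus at most one, so $b_n|r_n|\le1$. If $b_n\to\infty$, there is consequently a constant $B\ge1$ with $|r_j|\le B$ for all $j$. We apply \eqref{brown} to $f(sw/a)$, where $0<s<a$, and sum the geometric series. At every order this gives
\begin{equation}\label{fixed}
2e^{s-1}\le1+\frac{B^2s^2}{1-s^2/a^2}.
\end{equation}
Choose $s$ so large that $2e^{s-1}>1+\frac43B^2s^2$. Then \eqref{fixed} forces $a<2s$ for all $n$, which is a contradiction. Hence $b_n$ does not tend to infinity for any sequence of couplings.

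There is also a universal bound in the situation envisaged in \cite{Hunter}, where each order improves on the last. Suppose only that $b_n\ge1$ for all $n$. Then we may take $B=1$. If $a>3$, the choice $s=3$ in \eqref{fixed} yields $a^2\le9(2e^2-1)/(2e^2-10)<26$. At every order, therefore,
\begin{equation}\label{universal}
\Lambda^2<5.1\,\frac{M_P^2}{|\alpha_2|}.
\end{equation}
We do not claim that this last constant is optimal.

For bounded couplings the cut-off also stays finite if the mass is found by iteration. That procedure starts from $w=-1/a$ and applies truncations of the map $w\mapsto-1/a-\sum_jr_jw^j$. Suppose that $|r_j|\le B$ and $a\ge(\sqrt B+\sqrt{1+B})^2$, and put $t=1-\sqrt{B/(1+B)}$. Then $1/a+Bt^2/(1-t)\le t$. Every iterate remains in $|w|\le t<1$, so the iterated ghost lies below the cut-off.

\section{Constantly Curved Space}\label{S4}

We now take an arbitrary vacuum \eqref{bg} and let $h_{\mu\nu}$ be transverse and traceless. The linearised equations of \eqref{action} are built from $\bar g_{\mu\nu}$, $\bar\nabla_\mu$ and constants. Commuting two derivatives produces terms of the same kind with two fewer derivatives. By induction on the number of derivatives, every scalar linear in $h_{\mu\nu}$ vanishes, and every symmetric two-index tensor linear in $h_{\mu\nu}$ is a polynomial in $\bar\Box$ acting on $h_{\mu\nu}$. The spin-2 modes thus decouple from the spin-0 fields. Their kinetic operator is a polynomial of degree at most $n+1$ in
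\begin{equation}
x=\bar\Box-2R_0 .
\end{equation}

There are non-zero local pure gauge modes $h_{\mu\nu}=\bar\nabla_{(\mu}\epsilon_{\nu)}$ with $\bar\nabla^\mu\epsilon_\mu=0$ and $(\bar\Box+3R_0)\epsilon_\mu=0$. They are transverse and traceless, and they solve the linearised equations of every covariant theory with this vacuum. These include the Einstein equation $xh_{\mu\nu}=0$, so the polynomial vanishes at $x=0$. The equation of motion is therefore
\begin{equation}
xF(x)\,h_{\mu\nu}=0,
\end{equation}
with $F$ of the form \eqref{F}, and the zeros of $F$ are the squared Fierz--Pauli masses. This structure is familiar in purely metric theories \cite{Tekin,BKM}.

The bounds \eqref{main}, \eqref{An} and \eqref{Ainf} used only the form of $F$, so they hold in every vacuum. They also remain sharp. The operator $S_{\mu\nu}(\Box-R/6)^{j-1}S^{\mu\nu}$ has dimension $2j+2$, leaves $v$ and $R_0$ unchanged, and adds exactly $x^j$ to $F$.

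For $n=2$ we compute the coefficients in Appendix \ref{AppB}, including the cubic curvature terms which were set aside in \cite{Hunter}. They are $\rho_2=\alpha_4$ and
\begin{align}
M_*^2={}&M_P^2+\xi_1v^2+6R_0(4\alpha_1+\alpha_2)\nonumber\\
&+\frac{\xi_6v^4+6R_0v^2(4\xi_4+\xi_5)+48R_0^2(9\gamma_1-\gamma_3)}{\Lambda^2},\label{Mstar}\\
\alpha_*={}&\alpha_2+\frac{(\xi_5+4\xi_7)v^2+2R_0(\alpha_4+6\gamma_2+12\gamma_3)}{\Lambda^2}.\label{astar}
\end{align}
With these values, \eqref{six} is necessary and sufficient for admissibility at dimension six in any vacuum. When $v$ or $R_0$ is non-zero the coefficients depend on $\Lambda$, and the bound is an implicit condition on it.

At dimension four the condition is $\Lambda^2\le M_*^2/|\alpha_2|$.\footnote{In \cite{Hunter} the mass is read from the coefficient of $\bar\Box$ in $xF(x)$, which is $M_*^2-4\alpha_2R_0$. Our operator reproduces that coefficient. The two definitions of the squared mass differ by $4R_0$.} At this order the whole gain from symmetry breaking or curvature is therefore a shift of the effective Planck mass, and the largest value of $\Lambda/M_*$ does not change.

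\section{Conclusion}\label{S5}

We have found the largest classical cut-off of non-minimal Quadratic gravity at every order of the effective expansion. In any flat or constantly curved vacuum it is
\begin{equation}
\Lambda^2_{\max}=A_n(\kappa)\frac{M_*^2}{|\alpha_*|},
\end{equation}
where $A_n$ is fixed by \eqref{ineq} and \eqref{An}. The optimal couplings are the coefficients of \eqref{extremal}. The key step was to show that, in the optimal theory, all the modes which reach the cut-off have the same squared mass.

Higher operators can raise the cut-off, as proposed in \cite{Hunter}, but the total gain at fixed $\kappa$ is finite and grows only logarithmically with $\kappa$. For a fixed sequence of couplings in the symmetric flat vacuum, the cut-off cannot tend to infinity with the order. If no truncation does worse than Quadratic gravity, it obeys \eqref{universal}.

These statements are classical and concern the spin-2 sector. Further conditions on the spin-0 modes, or quantum unitarity, can only lower the cut-off, so our upper bounds would survive although they might no longer be attained. The function $F$ is not invariant under derivative redefinitions of the metric, and the criterion refers to the metric in which \eqref{action} is written. The exact form of $A_n$ also depends on measuring the couplings by their sum of squares. Other measures of their size remain to be optimised, as do cosmological and black hole backgrounds, where the spin-2 operator is no longer a function of a single variable.

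\appendix

\section{Some Notes on the Extremal Polynomials}\label{AppA}

The sum in \eqref{Phi} is a reversed orthogonal polynomial for the circular Jacobi weight $|1+w|^{2k}$, and \eqref{repro} is its classical orthogonality relation \cite{Ismail}. We give the short verification.

Let $m=n-k$. It is enough to test $q=w^s(1+w)^k$ for $0\le s\le m$. Since $\av{w^l|1+w|^{2k}}=\binom{2k}{k+l}$, the left side of \eqref{repro} is
\begin{equation}
I_s=\sum_{j=0}^m\frac{(-m)_j(k)_j}{(-m-k)_j\,j!}(-1)^j\binom{2k}{k+j-s}.
\end{equation}
At fixed $m$ and $s$ this is continuous in $k>0$, so we may first take $k$ to be non-integer. Then
\begin{equation}
(-1)^j\binom{2k}{k+j-s}=\binom{2k}{k-s}\frac{(-k-s)_j}{(k-s+1)_j}.
\end{equation}
The Pfaff--Saalsch\"utz formula states that
\begin{equation}
\sum_{j=0}^m\frac{(-m)_j(A)_j(B)_j}{j!\,(C)_j(1+A+B-C-m)_j}=\frac{(C-A)_m(C-B)_m}{(C)_m(C-A-B)_m}.
\end{equation}
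With $A=k$, $B=-k-s$ and $C=k-s+1$ it gives
\begin{equation}
I_s=\binom{2k}{k-s}\frac{(1-s)_m(2k+1)_m}{(k-s+1)_m(k+1)_m}.
\end{equation}
This vanishes for $1\le s\le m$. For $s=0$ and integer $k$ it equals $m!\,(2k+m)!/(n!)^2=H_{n,k}$, which proves \eqref{repro}.

\section{Deriving the Spin-2 Action}\label{AppB}

For a transverse and traceless perturbation of \eqref{bg}, the first order curvatures are
\begin{equation}
\delta R=0,\qquad\delta S_{\mu\nu}=-\tfrac12\,x\,h_{\mu\nu}.
\end{equation}
The Einstein Lagrangian $R-6R_0$ has quadratic part $\frac14h^{\mu\nu}xh_{\mu\nu}$. We accordingly normalise the full quadratic Lagrangian as $\frac14h^{\mu\nu}xF(x)h_{\mu\nu}$, and set $\phi=v$.

Because $S_{\mu\nu}$ vanishes in the vacuum, an operator quadratic in it does not affect the background equations, and only $\delta S_{\mu\nu}$ enters its quadratic part. Hence $S_{\mu\nu}(\Box-R/6)^{j-1}S^{\mu\nu}$ contributes $x^j$ to $F$, and $S_{\mu\nu}\Box S^{\mu\nu}$ contributes $x(x+2R_0)$.

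Next let $\mathcal L_0(R)$ be the part of the Lagrangian which depends only on the undifferentiated Ricci scalar. The background equation is $\bar R\mathcal L_0'(\bar R)=2\mathcal L_0(\bar R)$, with $\bar R=12R_0$. It implies
\begin{equation}
\mathcal L_0(R)=\mathcal L_0'(\bar R)(R-6R_0)+O\big((R-\bar R)^2\big).
\end{equation}
Since $\delta R=0$, this part contributes $\mathcal L_0'(\bar R)$ to $F$, and $R\Box R$ contributes nothing. Finally, $C^2$ equals $2S^2-R^2/6$ up to the Gauss--Bonnet density, so it contributes $2x-4R_0$.

We apply these rules to \eqref{action} with $n=2$, using
\[
R_{\mu\nu}R^{\mu\nu}=S^2+\tfrac14R^2,\qquad R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=C^2+2S^2+\tfrac16R^2 .
\]
The background values of the coefficients of $S^2$ and $C^2$ are
\begin{equation}
\beta_S=\alpha_2+\frac{(\xi_5+2\xi_7)v^2+12\gamma_2R_0}{\Lambda^2},\qquad\beta_C=\frac{\xi_7v^2+12\gamma_3R_0}{\Lambda^2},
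\end{equation}
while
\begin{equation}
\begin{aligned}
\mathcal L_0'(\bar R)={}&M_P^2+\xi_1v^2+24R_0\Big(\alpha_1+\frac{\alpha_2}4\Big)\\
&+\frac1{\Lambda^2}\Big[\xi_6v^4+24R_0v^2\Big(\xi_4+\frac{\xi_5}4+\frac{\xi_7}6\Big)+432\gamma_1R_0^2\Big].
\end{aligned}
\end{equation}
Adding the contributions gives
\begin{equation}
F(x)=\mathcal L_0'(\bar R)+\beta_Sx+\beta_C(2x-4R_0)+\frac{\alpha_4}{\Lambda^2}x(x+2R_0),
\end{equation}
whose constant and linear coefficients are \eqref{Mstar} and \eqref{astar}.

\end{document}
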